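\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof That Long Alternating Paths Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ red and $n$ blue points in convex position. Mulzer and Valtr
proved that, for a very small absolute constant $\eps>0$, these points span
a non-crossing bichromatic matching with at least $n/2+\eps n$ edges, all
met by one line. Consequently, they span a non-crossing alternating path on
at least $(1+2\eps)n$ points.

We give a one-page proof of this theorem, with $\eps=1/30$ and for every
$n$. It consists of one greedy procedure and one averaging step, and it also
covers monochromatic matchings. In a separate section, we refine the idea
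to obtain a matching with at least $(2-\sqrt2)n$ edges. By a construction of
Cs\'oka, Bl\'azsik, Kir\'aly, and Lenger, this constant is optimal.
\end{abstract}

\section{Introduction}

Color half of the vertices of a convex $2n$-gon red and the other half
blue. How many vertices can a non-crossing path visit if it has to change
color in every step? This question of Erd\H{o}s dates from about
1989~\cite[p.~409]{BMP}. It is usually approached through \emph{separated
matchings}, which also arose, as antipalindromic subsequences of circular
words, in work on protein folding~\cite{LP}.

It is easy to visit half of the vertices. Mulzer and Valtr~\cite{MV} were
the first to guarantee a larger fraction, by a long argument with several
cases. We show that their theorem has a short proof.

\subsection{The geometric setting}

Let $P$ be a set of red and blue points in convex position. An
\emph{alternating path} is a non-crossing polygonal path through distinct
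points of $P$ in which consecutive points differ in color. Its
\emph{length} is the number of its vertices. A \emph{separated matching} is
a set of pairwise disjoint segments, each joining a red and a blue point of
$P$, that are all met by one line. In a \emph{separated monochromatic
matching}, each segment joins two points of the same color instead.

Segments $a_1b_1,\dots,a_tb_t$ are \emph{nested} if the points
$a_1,\dots,a_t,b_t,\dots,b_1$ are distinct and appear in this cyclic order.
Nested segments are pairwise disjoint, and a line that separates the $a_i$
from the $b_i$ meets all of them. Conversely, the edges of a separated
matching, ordered along the line, are nested. Thus, only the cyclic order
of $P$ matters.

\subsection{Previous results}

Matchings are linked to paths by an observation of Kyn\v{c}l, Pach, and
T\'oth~\cite{KPT}. We include the proof.

\begin{lemma}\label{lem:path}
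If $P$ has a separated matching with $t$ edges, then it has an alternating
path of length $2t$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_t$ be the edges in nested order. For $i<t$, join the blue
end of $e_i$ to the red end of $e_{i+1}$. The new segment is a side or a
diagonal of the quadrilateral spanned by $e_i$ and $e_{i+1}$. These
quadrilaterals meet only in matching edges, so no crossing arises.
\end{proof}

Suppose that there are $n$ points of each color. Kyn\v{c}l, Pach, and
T\'oth~\cite{KPT} found alternating paths of length
$n+\Omega(\sqrt{n/\log n})$, and M\'esz\'aros~\cite{Mes} raised this to
$n+\Omega(\sqrt n)$. Mulzer and Valtr~\cite{MV} then obtained separated
matchings with $n/2+\eps n$ edges. They cut $P$ into chunks, interpolate
between chunk sizes, rearrange the points twice, and use different
matchings depending on how the colors are distributed in the chunks. We
know of no other proof, and a recent paper of Soukup~\cite{Sou} still lists
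their bound as the best one.

In the other direction, the upper bound $4n/3+o(n)$ for
paths~\cite{AGHT,KPT} was improved by Cs\'oka, Bl\'azsik, Kir\'aly, and
Lenger~\cite{CBKL}. They constructed arbitrarily large sets in which every
separated matching, bichromatic or monochromatic, has at most
$(2-\sqrt2)n+o(n)$ edges, and every alternating path has length at most
$(4-2\sqrt2)n+o(n)$.

\subsection{Our results}

Our main contribution is a short proof of the theorem of Mulzer and Valtr,
in the following explicit form.

\begin{theorem}\label{thm:main}
For every $n\ge1$, every set of $n$ red and $n$ blue points in convex
position has a separated matching with at least $8n/15=n/2+n/30$ edges.
Hence, it has an alternating path of length at least $n+n/15$.
\end{theorem}

The same proof gives their monochromatic theorem, in which the color
classes may have any sizes.

\begin{theorem}\label{thm:mono}
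Every set of $N\ge15$ red and blue points in convex position has a
separated monochromatic matching on at least $8N/15-1$ points. For
$N\ge60$, this is at least $N/2+N/60$.
\end{theorem}

The idea is that an arc with $\ell$ red and $\ell$ blue points can serve as
$\ell$ points of whichever color we need. We pick short arcs of this kind
greedily. This leaves the remaining red points so far from the remaining
blue points that no arc is ever asked for both colors at once.

With somewhat more work, the idea yields the optimal constant. This
refinement is confined to Section~\ref{sec:opt} and is not needed for the
two theorems above.

\begin{theorem}\label{thm:opt}
Every set of $n$ red and $n$ blue points in convex position has a separated
matching with at least $(2-\sqrt2)n$ edges, and hence an alternating path of
length at least $(4-2\sqrt2)n$. Every set of $N$ red and blue points in
convex position has a separated monochromatic matching on at least
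$(2-\sqrt2)N-2$ points.
\end{theorem}

Several ingredients come from earlier work. Mulzer and Valtr~\cite{MV}
already average over parallel matchings, measure an arc by its points of
one color, and work at a scale at which the colors are partly mixed.
Repeatedly pairing the closest red and blue points is the familiar greedy,
or stable, matching; see, e.g.,~\cite{HPPS}. In Section~\ref{sec:opt}, we
compare a common subsequence with the total length that it spans, as do
Bukh, Guruswami, and H{\aa}stad~\cite{BGH}, whose deletion codes exhibit the
same constant $2-\sqrt2$. Matching one symbol and switching to the other at
suitable places, after a random shift, is also the strategy of Guruswami,
He, and Li~\cite{GHL} for bounding such codes. None of our proofs relies on
a result from these papers.

\subsection{Our results for finite words}

Read in cyclic order, the endpoints of nested bichromatic segments spell an
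antipalindrome, and those of nested monochromatic segments spell a
palindrome; see~\cite{MR} for the terminology. Thus, by
Theorems~\ref{thm:main} and~\ref{thm:mono}, a binary circular word of
length $N\ge15$ has a palindromic subsequence of length at least $8N/15-1$.
If it has as many zeros as ones, it also has an antipalindromic subsequence
of length at least $8N/15$. Theorem~\ref{thm:opt} improves these bounds to
$(2-\sqrt2)N-2$ and $(2-\sqrt2)N$.

\section{Large separated bichromatic matchings}\label{sec:main}

This section contains the whole proof of Theorem~\ref{thm:main}.

\subsection{Blocks and free points}

An \emph{arc} is a sequence of consecutive points of $P$. It is
\emph{balanced} if it has equally many red and blue points. We will choose
disjoint balanced arcs, called \emph{blocks}. A point that lies in no block
is \emph{free}.

\begin{lemma}\label{lem:blocks}
Suppose that $P$ has at least $w\ge1$ points of each color. Then there are
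an integer $k$ and a family of blocks with $2w$ points in total such that
\textup{(i)} every block has at most $2k$ points; and \textup{(ii)} every
arc that contains free points of both colors has at least $2k$ points.
\end{lemma}

\begin{proof}
Start without blocks, and repeat the following step $w$ times. Take a
shortest arc $I$ that contains free points of both colors. By minimality,
the two ends of $I$ are free and differ in color, and no other point of $I$
is free. So the interior of $I$ is a (possibly empty) union of blocks, and
$I$ is balanced. Replace these blocks by the single block $I$.

Each step uses up one free point of each color. As the set of free points
only shrinks, the size of a shortest arc with free points of both colors
never decreases. Hence, (i) and (ii) hold if $2k$ is the size of the last
arc taken.
\end{proof}

\subsection{Slots and parallel matchings}

Fix blocks as in Lemma~\ref{lem:blocks}. Give each free point one
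\emph{slot}, and give each block with $2\ell$ points $\ell$ consecutive
slots. There are $m=|P|-w$ slots, which we number modulo $m$ in cyclic
order. To \emph{color} a block means to fill its slots, in order, with its
red points or with its blue points. However we color the blocks, the slots
hold $m$ distinct points of $P$ in their cyclic order.

For $s\in\{0,\dots,m-1\}$, let $M_s$ consist of all pairs $\{i,j\}$ of
distinct slots with $i+j\equiv s\pmod m$. Every pair of slots belongs to
exactly one $M_s$. In a regular $m$-gon, the pairs of $M_s$ are parallel
chords. So they give nested segments in $P$, for any coloring of the blocks.

\begin{lemma}\label{lem:onecolor}
For every $s$ and every block $B$, the free points that $M_s$ pairs with
slots of $B$ all have the same color.
\end{lemma}

\begin{proof}
By (i), the block $B$ has at most $k$ slots, so their partners lie within
$k$ consecutive slots. Suppose that these contain free points of both
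colors. Then they contain a free red point and a free blue point with only
blocks in between. These blocks have at most $k-2$ slots in total. Together
with the two free points, they form an arc with at most $2k-2$ points,
contrary to (ii).
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le2$, all points can be matched. For $n\ge3$, the integer
$w=\lceil n/5\rceil$ satisfies $n/5\le w\le n/3$. Apply
Lemma~\ref{lem:blocks} with this $w$. There are $n-w$ free points of each
color and $w$ block slots, so $m=2n-w$.

Call a pair of slots \emph{good} if it consists of two free points of
different colors, or of a free point and a block slot. The number of good
pairs is $(n-w)^2+2(n-w)w=n^2-w^2$. Hence, some $M_s$ contains at least
\begin{equation}\label{eq:count}
\frac{n^2-w^2}{2n-w}
=\frac{8n}{15}+\frac{(5w-n)(n-3w)}{15(2n-w)}
\ge\frac{8n}{15}
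\end{equation}
good pairs. By Lemma~\ref{lem:onecolor}, we can give every block the color
opposite to that of the free points with which $M_s$ pairs it (any color if
there are none). Now all good pairs in $M_s$ are bichromatic, so they form
a separated matching. Lemma~\ref{lem:path} provides the path.
\end{proof}

\section{Large separated monochromatic matchings}

Lemmas~\ref{lem:blocks} and~\ref{lem:onecolor} do not require the color
classes to have equal size, so only the count has to be redone.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Since $N\ge15$, there is an integer $w$ with $N/10\le w\le N/6$. If one
color has fewer than $w$ points, then nested segments in the other color
cover at least $5N/6-1$ points. Otherwise, apply Lemma~\ref{lem:blocks}.
Let there be $r$ free red and $b$ free blue points, and put $f=r+b=N-2w$
and $n=N/2$.

This time, call a pair of slots good if it consists of two free points of
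the same color, or of a free point and a block slot. The number of good
pairs is
\[
\binom r2+\binom b2+wf\ \ge\ \frac{f^2}4-\frac f2+wf\ =\ n^2-w^2-\frac f2 .
\]
Since $f\le m=2n-w$, it follows from~\eqref{eq:count} that some $M_s$
contains at least $8n/15-1/2$ good pairs. By Lemma~\ref{lem:onecolor}, we
can give every block the color of the free points with which $M_s$ pairs
it. Then the good pairs in $M_s$ form a separated monochromatic matching on
at least $8N/15-1$ points.
\end{proof}

\section{The optimal constant}\label{sec:opt}

So far, we have discarded all pairs of two block slots. To prove
Theorem~\ref{thm:opt}, we use these pairs as well, by allowing a change of
color inside a block. This calls for a different choice of blocks. We first
assume that $P$ has $n$ points of each color.

\subsection{From matchings to common subsequences}

Let $p_0,\dots,p_{2n-1}$ be the points in cyclic order, with indices modulo
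$2n$, and let $\mu$ be the largest number of edges in a separated matching.
Define infinite periodic words $u$ and $v$ as follows: for $i\ge0$, the
letter $u_i$ is the color of $p_i$, and $v_i$ is the color opposite to that
of $p_{-i}$.

\begin{lemma}\label{lem:unroll}
If a prefix of $u$ and a prefix of $v$, of total length $L$, have a common
subsequence of length $z$, then $z\le\mu\,(L/(2n)+1)$.
\end{lemma}

\begin{proof}
The subsequence is given by $z$ pairs $(i,j)$ with $u_i=v_j$ that increase
strictly in both coordinates. The points $p_i$ and $p_{-j}$ differ in
color, so $2n$ does not divide $i+j$. Group the pairs by
$a=\lfloor(i+j)/(2n)\rfloor$. There are at most $L/(2n)+1$ groups. Within a
group, the intervals $[2na-j,\,i]$ are strictly nested and have lengths
strictly between $0$ and $2n$. So the segments $p_{-j}p_i$ of a group form
a separated matching.
\end{proof}

\subsection{Parsings}

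For $k\ge0$, the \emph{$k$-parsing} cuts an infinite word into
\emph{pieces}, from left to right. If the remaining word has a nonempty
balanced prefix of length at most $2k$, the shortest such prefix is cut off
as a \emph{block}. Otherwise, the first letter is cut off as a \emph{free
letter}. The \emph{color} of a piece is its first letter. A free letter has
one slot. A block of length $2\ell$ has $\ell$ slots, and its $i$-th slot
holds both its $i$-th red and its $i$-th blue letter.

For $k\ge1$, both the $k$-parsing and the $(k-1)$-parsing have the
following properties, and the same with the colors exchanged.
\begin{enumerate}
\item[(a)] Every piece has at most $k$ slots.
\item[(b)] In a red block, the red letter of a slot precedes the blue letter
of the next slot.
\item[(c)] If slot $s$ is a free red letter, then every piece that starts in
one of the slots $s,\dots,s+k-1$ is red.
\end{enumerate}
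Property (a) is immediate. Property (b) holds because every nonempty proper
prefix of a red block has more red than blue letters. For (c), suppose that
the first blue piece after slot $s$ starts in slot $t\le s+k-1$. The last
free letter before it is red and lies in a slot $s'\ge s$. From this letter
to the first letter of the blue piece, we read a balanced word of length
$2(t-s')\le2(k-1)$. So the letter would not have been free.

\begin{lemma}\label{lem:align}
Take parsings of $u$ and $v$ that satisfy \textup{(a)--(c)} for the same
$k$. Choose $T$ consecutive slots in each, and number them $1,\dots,T$. Call
$t$ a \emph{clash} if the two slots numbered $t$ are free letters of
different colors. If there are $C$ clashes, then the letters in the chosen
slots contain a common subsequence of $u$ and $v$ of length $T-C$.
\end{lemma}

\begin{proof}
We assign a color $c_t$ to every $t$. Unless $t$ is a clash, we then take
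the letter of color $c_t$ from both slots numbered $t$. By (b), the letters
taken appear in the correct order, provided that the following holds in
both words:
\begin{equation}\tag{$*$}
\text{if $c_t\ne c_{t+1}$ and slots $t$, $t+1$ lie in one block, then this
block has color $c_t$.}
\end{equation}

Call $t$ \emph{forced} if at least one of its two slots is a free letter,
and let $c_t$ be the color of such a letter. Keep the color constant up to
the first forced position, from the last one on, and between consecutive
forced positions of equal color. If no position is forced, use red
throughout.

It remains to treat consecutive forced positions $s<t$ with $c_s\ne c_t$.
By symmetry, assume that $c_s$ is red and that slot $s$ of $u$ is a free
red letter. Let $\tau$ be the last slot of the piece of $v$ that contains
slot $s$. By (a) and (c), all pieces of $u$ that start in the slots
$s,\dots,\tau$ are red. This implies $\tau<t$. Indeed, otherwise slot $t$
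of $v$ would lie in a block, so slot $t$ of $u$ would be a free blue
letter. Use red for $s,\dots,\tau$ and blue for $\tau+1,\dots,t$. Then
$(*)$ holds, since a piece of $v$ ends in slot $\tau$, and the piece of $u$
that contains slot $\tau$ is red.
\end{proof}

\subsection{Choosing the scale}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The piece that is cut off at position $i$ depends only on $i$ modulo $2n$.
So every parsing of $u$ or $v$ is eventually periodic, with a period whose
number of letters is a multiple of $2n$. The \emph{density} of the parsing
is the fraction of slots in a period that belong to blocks. The remaining
slots are split equally between free red and free blue letters.

Put $\theta=\sqrt2-1$, so that $\theta^2=1-2\theta$. The $0$-parsings have
density $0$, and the $n$-parsings have density $1$. Let $k\ge1$ be minimal
such that the $k$-parsing of one of the two words has density
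$\alpha\ge\theta$. For the other word, use the $(k-1)$-parsing, which has
density $\beta<\theta$. Both parsings satisfy (a)--(c) for this $k$.

Let $T$ be a common multiple of the two periods, counted in slots. Align
the periodic parts of the parsings, with an offset chosen uniformly among
$T$ consecutive values. The expected fraction of clashes is
$(1-\alpha)(1-\beta)/2$. Fix an offset for which the fraction is at most
this, and apply Lemma~\ref{lem:align} to $hT$ slots. We obtain a common
subsequence of length at least $hT\bigl(1-(1-\alpha)(1-\beta)/2\bigr)$. A
block slot holds two letters, so the subsequence lies in prefixes of total
length $hT(2+\alpha+\beta)+O(1)$, as $h\to\infty$. In the limit,
Lemma~\ref{lem:unroll} gives
\[
\frac{\mu}{n}\ \ge\ \frac{2-(1-\alpha)(1-\beta)}{2+\alpha+\beta}
\ =\ 1-\theta+\frac{(\alpha-\theta)(\theta-\beta)}{2+\alpha+\beta}
\ \ge\ 2-\sqrt2 .
\]
With Lemma~\ref{lem:path}, this proves the bichromatic statement.

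For the monochromatic statement, let there be $r$ red and $b\le r$ blue
points, with $N=r+b$. If $b<\theta r$, then $r>N/\sqrt2$, and nested red
segments suffice. Otherwise, repeat the argument with $N$ in place of $2n$,
with $\mu$ referring to monochromatic matchings, and with $v_i$ equal to
the color of $p_{-i}$. There are three changes.

First, each group in Lemma~\ref{lem:unroll} may contain one pair for which
$N$ divides $i+j$, so $\mu$ is replaced by $\mu+1$. Second, every blue
letter starts a balanced word. So for large $k$, no blue letter is free,
and the density is $b/r\ge\theta$. Thus, the minimal $k$ still exists.
Third, the fractions $x,x'$ of free red slots and $y,y'$ of free blue slots
in the two parsings satisfy $x\ge y$ and $x'\ge y'$. So the expected
fraction of clashes is
$xy'+x'y\le(x+y)(x'+y')/2=(1-\alpha)(1-\beta)/2$. We conclude that
$2(\mu+1)\ge(2-\sqrt2)N$.
\end{proof}

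\section{Conclusion}

Contracting short balanced arcs and averaging over parallel matchings is
enough to prove the theorem of Mulzer and Valtr. Allowing a change of color
inside the arcs closes the gap to the construction of Cs\'oka, Bl\'azsik,
Kir\'aly, and Lenger, up to lower-order terms. It would be interesting to
determine these terms. Our arguments depend on the cyclic order, and they
give no improvement for points in general position, where no bound better
than $n$ seems to be known~\cite{Sou}.

\end{document}
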